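\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\CT}{\mathsf{CT}^-}
\newcommand{\KF}{\mathsf{KF}^-}
\newcommand{\FS}{\mathsf{FS}^-}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\underline{#1}}

\title{Feasible Reduction of Truth by Finite Repairs}
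\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enayat, Łełyk and Wcisło proved that a proof of an arithmetical sentence in any
of the truth theories $\CT$, $\KF$, $\FS$ over Peano arithmetic can be converted
in polynomial time into a proof in Peano arithmetic. We give a short proof of
their theorem, for the same axioms. By Herbrand's theorem, a truth predicate
only has to behave correctly at the values of finitely many Skolem terms. Such a
predicate can be found among the definable subsets of an arbitrary model: for
$\CT$ by finitely many local repairs, and for $\KF$ by the pigeonhole principle.
The case of $\FS$ follows by iterating that of $\CT$. No elementary chains or
saturated models are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Kotlarski, Krajewski and Lachlan \cite{KKL} showed that Tarski's compositional
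clauses yield no new arithmetical theorems when they are added to Peano
arithmetic $\PA$ without extending induction. The resulting theory is called
$\CT[\PA]$. Enayat and Visser \cite{EV} later proved this with a chain of
elementary extensions, and Schmerl \cite{Schmerl} reduced their argument to a
statement about directed graphs. Leigh \cite{Leigh} and Cieśliński
\cite{Cieslinski} gave proofs by cut elimination.

Conservativity says nothing about the cost of removing truth from a proof. Over
finitely axiomatized base theories the cost is superexponential \cite{Fischer}.
Over $\PA$ it is polynomial, and the same holds for the Kripke--Feferman theory
$\KF$ and the Friedman--Sheard theory $\FS$.

\begin{theorem}[Enayat, Łełyk and Wcisło \cite{ELW}]\label{main}
Let $\Th$ be $\CT$, $\KF$ or $\FS$. Then $\Th[\PA]$ is \emph{feasibly reducible}
to $\PA$: some polynomial time function sends every $\Th[\PA]$-proof of an
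arithmetical sentence $\phi$ to a $\PA$-proof of $\phi$.
\end{theorem}

The proof in \cite{ELW} follows a plan that its authors credit to Pakhomov:
prove conservativity inside $\PA$, and then apply a reflection principle that has
short proofs. Most of the work goes into the first step. For $\CT$, the
Enayat--Visser chain is arithmetized by means of theories that describe its
initial segments, and a normal form and a rank for formulae are introduced to
secure the regularity axiom. For $\KF$, recursively saturated models are used.
For $\FS$ there is a further chain construction, for ramified truth.

We keep the plan and replace these constructions. Herbrand's theorem reduces each
consistency claim to a problem about finitely many terms, and we solve that
problem in one model, which we never extend. For $\CT$ we start with the empty
set and deal with the terms one at a time, correcting the current set near the
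value of the next term. A correction does no harm where the set was already
correct to a sufficient distance, so the earlier terms keep their values. For
$\KF$, one of the first few stages of Kripke's construction already works.
Regularity holds because every set that we form is regular. The second step of
the plan also becomes lighter: we need reflection only for a single sentence over
pure logic, and a table of its subformulae serves as the truth definition.

Several ingredients are borrowed. Re-evaluating formulae in order of complexity
is the finite step of \cite{EV}. The view of sentences as a graph, and the count
of depths in Section~\ref{sec:ct}, come from \cite{Schmerl}; finite
approximations with similar bounds occur in \cite{KKL,Leigh}. Enayat and Visser
\cite{EVtut} already used second order arithmetic to formalize conservativity.
The stages for $\KF$ are those of Kripke \cite{Kripke} and Cantini
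\cite{Cantini}, and the shrinking range of levels for $\FS$ is Halbach's
\cite{Halbach}. Revising witnesses term by term is in the spirit of Hilbert's
$\varepsilon$-substitution method. What is new, to our knowledge, is the use of
Herbrand's theorem with the two finite arguments of Sections~\ref{sec:ct}
and~\ref{sec:kf}. These take the place of the chains of \cite{EV,Schmerl,ELW} and
of the special calculus of bounded cuts in \cite{Leigh}.

Section~\ref{sec:tools} reduces Theorem~\ref{main} to a consistency statement.
Section~\ref{sec:cast} presents the three theories and a finite test for their
consistency. Section~\ref{sec:main} carries out the test, and
Section~\ref{sec:end} contains closing remarks.

\section{Behind the scenes: arithmetical tools}\label{sec:tools}

\subsection{Syntax and short proofs}

Let $\Lang=\{0,S,+,\times\}$, and let $\Lang_T$ add a unary predicate $T$. The
logical primitives are $=,\neg,\vee,\exists$, and proofs are sequences of
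formulae in a Hilbert calculus. Syntax is coded efficiently in the usual way. We
write $\num{x}$ for the binary numeral of $x$, $\gn{\phi}$ for the numeral of the
code of $\phi$, and $t^\circ$ for the value of a closed term $t$. The
\emph{depth} of a formula is the height of its syntactic tree, with atomic
formulae as leaves; other objects have depth $0$. The formula $\Con(s)$ says that
the sentence $s$ is consistent in first order logic. Fix a single sentence $\beta$
axiomatizing $\mathsf{I}\Sigma_1$; it proves all the facts about syntax that we
use inside models.

A family of formulae \emph{has short proofs} if $\PA$-proofs of its members can
be computed in polynomial time from the data that specify them. We rely on three
textbook facts.

\begin{itemize}
\item[(F1)] The true instances of the polynomial time relations of elementary
syntax, such as ``$x$ is the negation of $y$'' or ``$p$ is a proof of $y$'', have
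short proofs \cite{Buss,Pudlak}.
\item[(F2)] $\ACA$ is conservative over $\PA$. It proves that every consistent
countable theory has a model, with universe contained in $\N$, whose satisfaction
relation exists \cite[IV.3, IX.1]{Simpson}.
\item[(F3)] $\PA$ proves Herbrand's theorem: if a finite universal theory, in a
language with a constant, is inconsistent, then some finite set of closed
instances of its axioms and of the equality axioms is propositionally
unsatisfiable \cite[III.3]{HP}.
\end{itemize}

\subsection{Skolem functions}\label{sec:skolem}

Let $F$ be a finite set of formulae, closed under subformulae, with variables
$\bar v=v_1,\dots,v_m$. For each $\exists v_i\theta\in F$ add an $m$-ary function
symbol $f$. Define quantifier-free translations as follows: $*$ fixes atomic
formulae, commutes with $\neg$ and $\vee$, and
$(\exists v_i\theta)^*=\theta^*[f(\bar v)/v_i]$. The \emph{Skolem axioms} are the
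universal closures of
\[
\theta^*[z/v_i]\to(\exists v_i\theta)^*,
\]
where $z$ is a new variable. They imply $\theta\leftrightarrow\theta^*$ for every
$\theta\in F$.

Suppose that we have a structure with universe contained in $\N$, and its
satisfaction relation for the formulae in $F$. Interpret $f(\bar a)$ as the first
$b$ such that $\theta$ holds at $\bar a$ with $a_i$ replaced by $b$, and as $0$ if
there is no such $b$. Here and below, ``first'' refers to the order of $\N$. By
induction, $\theta$ and $\theta^*$ hold at the same tuples, so the Skolem axioms
are true.

\subsection{Feasible reflection}

The next lemma is the classical reflexivity of $\PA$, with attention to the size
of proofs.

\begin{lemma}\label{reflection}
The sentences $\sigma\to\Con(\gn{\sigma})$, for $\Lang$-sentences $\sigma$, have
short proofs.
\end{lemma}

\begin{proof}
Let $\PA(\Sat)$ be $\PA$ with induction extended to a new binary predicate
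$\Sat$. An assignment for $s$ is a coded function on the variables occurring in
$s$. Let $\Mod(\Sat,s)$ say that $s$ is an $\Lang$-sentence and that, for all
assignments $a$ for $s$, we have $\Sat(s,a)$, and $\Sat(x,a)$ obeys Tarski's
clause at each subformula $x$ of $s$. Then
\begin{equation}\label{sound}
\PA(\Sat)\vdash\forall s\,\bigl(\Mod(\Sat,s)\to\Con(s)\bigr).
\end{equation}
Indeed, apply Section~\ref{sec:skolem} to the whole universe, with the
subformulae of $s$ as $F$ and $\Sat$ as the satisfaction relation. Closed terms
can be evaluated by recursion, and all closed instances of $s^*$ and of the Skolem
axioms come out true. By (F3), the universal closure of $s^*$ is consistent with
the Skolem axioms, and together they imply $s$. Fix one proof of \eqref{sound}.

Now let $\sigma$ be given, with variables $\bar v$. With $\theta$ ranging over the
subformulae of $\sigma$, put
\[
A(a,\bar v):=\bigwedge_j a(\gn{v_j})=v_j,\qquad
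\Sat_\sigma(x,a):=\exists\bar v\,\Bigl(A(a,\bar v)\wedge
\bigvee_\theta\bigl(x=\gn{\theta}\wedge\theta\bigr)\Bigr).
\]
These formulae have polynomial size. Using (F1), we get short proofs of the
following, where $a$ ranges over assignments for $\sigma$.
\begin{itemize}
\item[(i)] Exactly one $\bar v$ satisfies $A(a,\bar v)$. Changing $a(\gn{v_j})$
to $z$ changes just the $j$th entry of this tuple to $z$.
\item[(ii)] If $A(a,\bar v)$, then the value of $\gn{t}$ under $a$ is $t$, for
each subterm $t$ of $\sigma$. This takes one recursion equation per subterm.
\item[(iii)] If $A(a,\bar v)$, then
$\Sat_\sigma(\gn{\theta},a)\leftrightarrow\theta$, for each $\theta$. This follows
from (i), since the codes $\gn{\theta}$ are distinct.
\item[(iv)] Every subformula of $\gn{\sigma}$ is one of the $\gn{\theta}$. This
takes one unfolding of the definition of ``subformula'' per $\theta$.
\end{itemize}
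By (iv), it is enough to check Tarski's clause for each $\theta$ separately, and
(i)--(iii) do that. For example, if $A(a,\bar v)$, then
\[
\Sat_\sigma(\gn{\exists v_j\eta},a)\ \leftrightarrow\ \exists z\,\eta[z/v_j]\
\leftrightarrow\ \exists z\,\Sat_\sigma(\gn{\eta},a[z/v_j]).
\]
Using (iii) also for $\theta=\sigma$, we obtain short proofs of
$\sigma\to\Mod(\Sat_\sigma,\gn{\sigma})$.

Finally, substitute $\Sat_\sigma$ for $\Sat$ in the fixed proof of \eqref{sound},
renaming variables to avoid clashes. Induction axioms become induction axioms of
$\PA$, and equality axioms for $\Sat$ become formulae with short proofs. This
gives short proofs of $\Mod(\Sat_\sigma,\gn{\sigma})\to\Con(\gn{\sigma})$.
\end{proof}

\subsection{A criterion for feasible reducibility}

Let $\Th$ consist of finitely many $\Lang_T$-axioms, possibly with the two rules
\[
\text{(NEC)}\ \ \frac{\psi}{T\gn{\psi}}\qquad\qquad
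\text{(CONEC)}\ \ \frac{T\gn{\psi}}{\psi}
\]
for $\Lang_T$-sentences $\psi$. We write $\Th[B]$ for this system with the
sentences of $B$ as further axioms. The rules, if present, apply to all its
theorems.

\begin{proposition}\label{criterion}
$\Th[\PA]$ is feasibly reducible to $\PA$, provided that $\ACA$ proves:
\begin{equation}\tag{C}\label{C}
\text{for every $\Lang$-sentence $s$, if $\beta\wedge s$ is consistent, then so is
$\Th[\beta\wedge s]$.}
\end{equation}
\end{proposition}

\begin{proof}
The statement \eqref{C} is a single arithmetical sentence. By (F2) it has a
$\PA$-proof, which we fix once and for all.

Let $\pi$ be a $\Th[\PA]$-proof of an arithmetical sentence $\phi$. Let $\alpha$ be
the conjunction of the axioms of $\PA$ used in $\pi$, and put
$\sigma=\beta\wedge(\alpha\wedge\neg\phi)$. Derive those axioms and $\neg\phi$ from
$\sigma$, and append $\pi$. In polynomial time this yields a proof of a
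contradiction in $\Th[\sigma]$. By (F1), we have a short proof that $\Th[\sigma]$
is inconsistent. The fixed proof of \eqref{C} then gives $\neg\Con(\gn{\sigma})$,
and Lemma~\ref{reflection} gives $\neg\sigma$. Since $\beta$ has a fixed
$\PA$-proof and $\alpha$ is a conjunction of axioms, we obtain $\phi$.
\end{proof}

\section{The cast: three theories and two circuits}\label{sec:cast}

\subsection{The theories}

We use the axioms of \cite{ELW}. Under $T$, formulae stand for their codes. The
variables $t,u$ range over closed terms, and $\phi,\psi,\exists v\theta$ over
$\Lang_T$-sentences. Write $x\sim y$ if $x=\theta[\bar t/\bar v]$ and
$y=\theta[\bar u/\bar v]$ for some formula $\theta$ and some sequences
$\bar t,\bar u$ of closed terms with the same values. The \emph{regularity axiom}
is
\[
x\sim y\to(Tx\leftrightarrow Ty).
\]
The \emph{common axioms} are regularity and
\[
T(t=u)\leftrightarrow t^\circ=u^\circ,\qquad
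T(\phi\vee\psi)\leftrightarrow T\phi\vee T\psi,\qquad
T\exists v\theta\leftrightarrow\exists x\,T\theta[\num{x}/v].
\]

\begin{definition}
$\FS$ consists of the common axioms, the axiom
$T\neg\phi\leftrightarrow\neg T\phi$, and the rules NEC and CONEC. The theory
$\CT$ has the same axioms, restricted to codes of $\Lang$-formulae, and neither
rule. The theory $\KF$ has neither rule, and consists of the common axioms and
\begin{align*}
&T\neg(t=u)\leftrightarrow t^\circ\neq u^\circ,
&&T\neg\neg\phi\leftrightarrow T\phi,\\
&T\neg(\phi\vee\psi)\leftrightarrow T\neg\phi\wedge T\neg\psi,
&&T\neg\exists v\theta\leftrightarrow\forall x\,T\neg\theta[\num{x}/v],\\
&t^\circ=\phi\to\bigl(T(Tt)\leftrightarrow T\phi\bigr),
&&t^\circ=\phi\to\bigl(T(\neg Tt)\leftrightarrow T\neg\phi\bigr).
\end{align*}
\end{definition}

It remains to prove \eqref{C} for these three theories.

\begin{convention}\label{conv}
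From here to the end of Section~\ref{sec:main} we reason in $\ACA$. Let $U$ be a
consistent finite theory that proves $\beta$, in a finite language that extends
$\Lang$ and does not contain $T$. Fix a model $M$ of $U$ as in (F2). The letters
$h,i,j,k,m,n,r$ denote natural numbers, not elements of $M$. A subset of $M$ is
\emph{definable} if it is defined with parameters in the language of $U$. Such
sets are coded by numbers. Statements about them are therefore arithmetical in the
satisfaction relation of $M$, and the inductions below are available in $\ACA$.
\end{convention}

\subsection{The circuits}

We regard each element of $M$ as a \emph{gate} in an infinite Boolean circuit. A
gate has a type, which is OR, AND or NOT, and a set of \emph{inputs}. The constant
$\mathbf 1$ is an AND gate without inputs, and $\mathbf 0$ is an OR gate without
inputs. The table defines two circuits. The first depends on a formula $R(x)$ in
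the language of $U$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
sentence & compositional circuit & Kripke circuit\\ \hline
$t=u$ & $\mathbf 1$ if $t^\circ=u^\circ$, else $\mathbf 0$
      & $\mathbf 1$ if $t^\circ=u^\circ$, else $\mathbf 0$\\
$Tt$ & $\mathbf 1$ if $R(t^\circ)$, else $\mathbf 0$ & OR of $t^\circ$\\
$\phi\vee\psi$ & OR of $\phi,\psi$ & OR of $\phi,\psi$\\
$\exists v\theta$ & OR of all $\theta[\num{a}/v]$ & OR of all $\theta[\num{a}/v]$\\
$\neg(t=u)$ & NOT of $t=u$ & $\mathbf 1$ if $t^\circ\ne u^\circ$, else $\mathbf 0$\\
$\neg Tt$ & NOT of $Tt$ & OR of $\neg t^\circ$\\
$\neg\neg\phi$ & NOT of $\neg\phi$ & OR of $\phi$\\
$\neg(\phi\vee\psi)$ & NOT of $\phi\vee\psi$ & AND of $\neg\phi,\neg\psi$\\
$\neg\exists v\theta$ & NOT of $\exists v\theta$ & AND of all $\neg\theta[\num{a}/v]$
\end{tabular}
\end{center}

\noindent In both circuits, elements that are not $\Lang_T$-sentences are
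$\mathbf 0$. In the Kripke circuit, so are $Tt$ and $\neg Tt$ when $t^\circ$ is not
a sentence. Types and inputs are defined by formulae in the language of $U$.

\begin{definition}
Fix one of the circuits, and let $X\subseteq M$.
\begin{itemize}
\item An \emph{$X$-witness} for an OR gate is an input that lies in $X$. For an
AND or NOT gate it is an input that lies outside $X$.
\item $\Gamma(X)$ consists of the OR and NOT gates that have an $X$-witness and
the AND gates that have none. These are the gates that output ``true'' when their
inputs are read from $X$.
\item $X$ is \emph{correct at $x$} if $X$ and $\Gamma(X)$ agree at $x$.
\item $X$ is \emph{regular} if $x\sim y$ implies $x\in X\Leftrightarrow y\in X$.
\item $w\colon M\to M$ is a \emph{witness function for $X$} if $w(x)$ is an
$X$-witness for $x$ whenever there is one.
\end{itemize}
The sentence $\Fix$ says that $T$ is regular and correct at every gate.
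\end{definition}

Reading off the table, we see that for the Kripke circuit $U+\Fix$ proves the
axioms of $\KF$. For the compositional circuit it proves the axioms of $\FS$, hence
those of $\CT$, and also
\begin{equation}\label{atom}
T(Tt)\leftrightarrow R(t^\circ).
\end{equation}

\begin{lemma}\label{regular}
In either circuit, if $X$ is regular and definable, then so is $\Gamma(X)$.
\end{lemma}

\begin{proof}
Definability is clear. Let $x=\theta[\bar t/\bar v]$ and $y=\theta[\bar u/\bar v]$,
where $\bar t$ and $\bar u$ have the same values. It suffices to see that $x$ and
$y$ have the same type and that each input of one is $\sim$-related to an input of
the other. Either both are non-sentences, or both fall in the row of the table
given by the shape of $\theta$. For atomic and negated atomic $\theta$, use the fact
that corresponding terms of $x$ and $y$ have equal values. For connectives, apply
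the same two substitutions to the parts of $\theta$. For quantifiers, also
substitute the same numeral for the quantified variable on both sides.
\end{proof}

\subsection{A finite test for consistency}

As in Section~\ref{sec:skolem}, expand $M$ by Skolem functions for the subformulae
of the axioms of $U$ and of the formulae that define $\sim$ and the circuit. Add
one more unary function symbol $w$. A \emph{Skolem term} is a closed term of the
resulting language. It has a value in $M$ once $w$ is interpreted.

\begin{lemma}\label{test}
Suppose that for all Skolem terms $\tau_1,\dots,\tau_n$ there are a regular set $X$
and a witness function $w$ for $X$ such that $X$ is correct at the values of
$\tau_1,\dots,\tau_n$ in $(M,w)$. Then $U+\Fix$ is consistent.
\end{lemma}

\begin{proof}
Let $W(x,y)$ say that $y$ is a $T$-witness for $x$. Consider the axioms of $U$, the
Skolem axioms, and
\begin{gather}
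x\sim y\to(Tx\leftrightarrow Ty),\qquad W(x,y)\to W(x,w(x)),\label{easy}\\
Tx\leftrightarrow\bigl(x\text{ is an AND gate}\leftrightarrow\neg W(x,w(x))\bigr).
\label{hard}
\end{gather}
Replace the axioms of $U$ and the formulae defining $\sim$ and the circuit by their
$*$-translations, and take universal closures. The result is a finite universal
theory that implies $U+\Fix$.

Given finitely many closed instances of its axioms, apply the hypothesis to the
terms substituted for $x$ in \eqref{hard}. In $(M,X,w)$, the translated axioms of
$U$, the Skolem axioms and \eqref{easy} hold everywhere, and \eqref{hard} holds
wherever $X$ is correct. So the given instances are true, and (F3) applies.
\end{proof}

\section{The performance: three feasible reductions}\label{sec:main}

\subsection{Reducing $\CT[\PA]$}\label{sec:ct}

\begin{theorem}\label{ct}
For the compositional circuit, with any $R$, the theory $U+\Fix$ is consistent.
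\end{theorem}

Let $C_r(a)$ be the set of gates that can be reached from $a$ by passing to an
input at most $r$ times. Call $X$ \emph{$r$-correct at $a$} if it is correct at
every gate in $C_r(a)$.

In the compositional circuit, the inputs of a gate have smaller depth than the
gate. Moreover, \emph{the gates in $C_r(a)$ have fewer than $2^{r+1}$ different
depths}. This is trivial if $a$ is not a sentence. Otherwise, by induction on $r$,
each of these gates is obtained by substituting closed terms into a subformula on
one of the top $r+1$ levels of the syntactic tree of $a$. There are fewer than
$2^{r+1}$ such subformulae, and substitution preserves depth.

\begin{lemma}[Repair]\label{repair}
Let $X$ be regular and definable, let $a_1,\dots,a_n\in M$, let $r\in\N$, and put
$m=n2^{r+1}$. There is a regular definable set $Y$ that is $r$-correct at
$a_1,\dots,a_n$ and agrees with $X$ at every gate at which $X$ is $m$-correct.
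\end{lemma}

\begin{proof}
List the depths that occur in $C_r(a_1)\cup\dots\cup C_r(a_n)$ as $d_1<\dots<d_k$,
in the order of $M$. Then $k\le m$. Put $X_0=X$. Let $X_j$ agree with
$\Gamma(X_{j-1})$ on the gates of depth $d_j$, and with $X_{j-1}$ elsewhere. Put
$Y=X_k$. These sets are definable and regular, by Lemma~\ref{regular} and because
$\sim$ preserves depth.

Step $j$ does not touch the inputs of the gates of depth $d_j$, so it makes the set
correct at those gates. Later steps touch neither those gates nor their inputs.
Hence $Y$ is $r$-correct at $a_1,\dots,a_n$.

For the last claim we show by induction that $X_j$ agrees with $X$ wherever $X$ is
$j$-correct. This is trivial for $j=0$. If $X$ is $(j+1)$-correct at $x$, then it is
$j$-correct at $x$ and at every input of $x$. So $X_j$ agrees with $X$ at all these
gates. Thus $X_j$, like $X$, is correct at $x$, and step $j+1$ changes nothing at $x$.
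\end{proof}

\begin{proof}[Proof of Theorem~\ref{ct}]
For definable $X$, let $w_X(x)$ be the first $X$-witness for $x$, or $0$ if there is
none. This is a witness function for $X$, and $w_X(x)$ depends only on which inputs
of $x$ lie in $X$. Write $\tau^X$ for the value of $\tau$ in $(M,w_X)$.

Let Skolem terms $\tau_1,\dots,\tau_n$ be given. Enlarging and reordering the list,
we may assume that each term is preceded by all its proper subterms. We prove by
induction on $i\le n$:
\begin{center}
\emph{for every $r$, some regular definable $X$ is $r$-correct at
$\tau_1^X,\dots,\tau_i^X$.}
\end{center}
The case $i=n$, $r=0$ is the hypothesis of Lemma~\ref{test}.

For $i=0$ take $X=\varnothing$. To pass from $i$ to $i+1$, let $r$ be given and put
$m=(i+1)2^{r+1}$. Choose a regular definable $X$ that is $(m+1)$-correct at
$\tau_1^X,\dots,\tau_i^X$. Lemma~\ref{repair} gives a set $Y$ that is $r$-correct at
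$\tau_1^X,\dots,\tau_{i+1}^X$. For $j\le i$, the set $X$ is $m$-correct at every
input of $\tau_j^X$, so $Y$ agrees with $X$ on these inputs. Therefore
\[
w_Y(\tau_j^X)=w_X(\tau_j^X)\qquad(j\le i).
\]
All proper subterms of $\tau_1,\dots,\tau_{i+1}$ are among $\tau_1,\dots,\tau_i$, and
$w$ is the only function symbol whose interpretation depends on the set. By
induction on $j$, it follows that $\tau_j^Y=\tau_j^X$ for all $j\le i+1$. So $Y$ is as
required.
\end{proof}

Taking $U=\{\beta\wedge s\}$ and any $R$, we obtain \eqref{C} for $\CT$.

\subsection{Reducing $\KF[\PA]$}\label{sec:kf}

\begin{theorem}\label{kf}
For the Kripke circuit, the theory $U+\Fix$ is consistent.
\end{theorem}

\begin{proof}
Put $X_0=\varnothing$ and $X_{k+1}=\Gamma(X_k)$. These sets are regular and definable
by Lemma~\ref{regular}. There are no NOT gates, so $\Gamma$ is monotone and
$X_0\subseteq X_1\subseteq\cdots$.

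Let Skolem terms $\tau_1,\dots,\tau_n$ be given. For a fixed gate $x$, the set of
$X_k$-witnesses for $x$ grows with $k$ if $x$ is an OR gate, and shrinks if $x$ is an
AND gate. Among these sets for $k\le n$, take the smallest nonempty one, and let
$w(x)$ be its first element. If all are empty, put $w(x)=0$. Then $w$ is a witness
function for each of $X_0,\dots,X_n$.

Let $A$ be the set of values of $\tau_1,\dots,\tau_n$ in $(M,w)$. It has at most $n$
elements, so one of the $n+1$ inclusions
\[
X_0\cap A\subseteq X_1\cap A\subseteq\dots\subseteq X_{n+1}\cap A
\]
is an equality, say $X_k\cap A=X_{k+1}\cap A$. This says that $X_k$ is correct at
every element of $A$. Apply Lemma~\ref{test}.
\end{proof}

Taking $U=\{\beta\wedge s\}$, we obtain \eqref{C} for $\KF$.

\subsection{Reducing $\FS[\PA]$}\label{sec:fs}

\begin{theorem}\label{fs}
If $\beta\wedge s$ is a consistent $\Lang$-sentence, then $\FS[\beta\wedge s]$ is
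consistent.
\end{theorem}

\begin{proof}
Take new unary predicates $T_0,T_1,\dots$, and write $\psi^j$ for the result of
replacing the predicate $T$ by $T_j$ in $\psi$. Codes are left unchanged: they always
refer to $\Lang_T$. Let $U_0=\{\beta\wedge s\}$, in the language $\Lang\cup\{T_0\}$.
Let $U_{j+1}=U_j+\Fix^{j+1}$, where $\Fix$ is formed for the compositional circuit
with $R=T_j$. By Theorem~\ref{ct} and induction, every $U_j$ is consistent.

The theory $U_{j+1}$ proves $\psi^{j+1}$ for every axiom $\psi$ of
$\FS[\beta\wedge s]$. For every $\Lang_T$-sentence $\psi$ it also proves
\begin{equation}\label{disq}
T_{j+1}\gn{\psi}\leftrightarrow\psi^j .
\end{equation}
This is the usual derivation of Tarski's biconditionals, by induction on formulae
with numerals substituted for their free variables. The case of an atomic formula
$Tt$ is \eqref{atom}, and the other cases are compositional axioms.

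Let $\psi_1,\dots,\psi_n$ be a proof in $\FS[\beta\wedge s]$. We claim that
\[
U_{2n}\vdash\psi_i^{\,j}\qquad\text{whenever } i\le j\le 2n-i,
\]
and argue by induction on $i$. Axioms cause no difficulty, since $j\ge1$. Nor do the
logical rules, since the range of $j$ shrinks as $i$ grows. Suppose that $\psi_i$ is
inferred from $\psi_h$, where $h<i$, by NEC or CONEC. Both $j-1$ and $j+1$ lie in the
range for $h$. By \eqref{disq}, $\psi_i^{\,j}$ is equivalent to $\psi_h^{\,j-1}$ in the
case of NEC, and to $\psi_h^{\,j+1}$ in the case of CONEC. This proves the claim.

In particular $U_{2n}\vdash\psi_n^{\,n}$, so $\psi_n$ is not $0\ne0$.
\end{proof}

We have now proved \eqref{C} in $\ACA$ for all three theories. By
Proposition~\ref{criterion}, Theorem~\ref{main} follows.\qed

\section{Curtain: closing remarks}\label{sec:end}

The radii in the proof of Theorem~\ref{ct} grow like a tower of exponentials in the
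number of terms, and Herbrand's theorem has a similar cost. This does not slow down
the reduction, which never carries out these constructions. It only quotes one fixed
$\PA$-proof that they succeed.

The reduction uses induction for formulae that depend on the input in
Lemma~\ref{reflection}, where $\Sat_\sigma$ is substituted into a fixed proof. This
step is unavailable over a finitely axiomatized base theory, in agreement with
\cite{Fischer}. On the other hand, $\alpha$ in Proposition~\ref{criterion} can be any
arithmetical sentence. The same proof therefore reduces $\Th[B]$ feasibly to $B$ for
every $\Lang$-theory $B\supseteq\PA$ whose axioms are decidable in polynomial time.

Two questions are raised in \cite{ELW}: whether the conservativity of the three
theories is provable in $\mathsf S^1_2$, and whether feasible reducibility extends to
all inductive sequential base theories. We have not addressed them here.

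\end{document}
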